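\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\U}{\mathbb U}
\newcommand{\m}{\mathfrak m}
\newcommand{\x}{\mathbf x}
\newcommand{\ve}{\varepsilon}
\newcommand{\ko}{\kappa^{(0)}}
\newcommand{\Sr}{\Sigma_\rho}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Diam}{Diam}

\begin{document}

\title[Limits of quasi-local mass integrals]{A short proof of the convergence of quasi-local mass integrals to the total mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
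Miao, Tam and Xie proved that Hawking type and Brown--York type integrals over large hypersurfaces converge to the total mass of an asymptotically flat or asymptotically hyperbolic manifold. We give a short, self-contained proof, by pairing the linearized Einstein tensor with a conformal Killing field adapted to each hypersurface. In the hyperbolic case the proof needs less decay.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of two theorems of Miao, Tam and Xie \cite{MTX}, which recover the total mass of a manifold from quasi-local mass integrals.

We begin with notation. Let $(M^n,g)$, $n\ge3$, be a smooth Riemannian manifold with scalar curvature $\mathcal S_g$. Outside a compact set, $M$ is identified with the exterior of a ball in a model space of constant curvature $\lambda$, namely $\R^n$ ($\lambda=0$) or $\HH^n$ ($\lambda=-1$). The model metric is $\hat g$, a hat marks quantities computed with $\hat g$, and $h=g-\hat g$. With $\omega_{n-1}=|\Sph^{n-1}|$, put
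\[
b_n=\frac1{2(n-1)\omega_{n-1}},\qquad c_n=\frac{2b_n}{n-2}.
\]
To a function $V$ with $\hat\nabla^2V=-\lambda V\hat g$ we associate the $1$-form
\[
\U(V)=V(\dv h-d\tr h)-h(\hat\nabla V,\cdot)+(\tr h)\,dV ,
\]
where all operations are those of $\hat g$.

On a closed hypersurface $\Sr\subset M$, we write $\gamma$, $d\sigma$ and $S^\rho$ for the induced metric, its volume element and its scalar curvature. The outward unit normal is $\nu$. The second fundamental form $A$ has eigenvalues $\kappa_\alpha$, trace $H$ and traceless part $\mathring A$. For an isometric embedding of $(\Sr,\gamma)$ in the model space, the corresponding quantities are $A_0$, $\ko_\alpha$, $H_0$, $\mathring A_0$. The area radius and the Hawking integrand are
\[
R=\Big(\frac{|\Sr|}{\omega_{n-1}}\Big)^{\frac1{n-1}},\qquad
Q=S^\rho-\frac{n-2}{n-1}H^2-\lambda(n-1)(n-2).
\]

\begin{definition}
Let $\lambda=0$. We call $(M,g)$ \emph{asymptotically flat} (AF) if $\mathcal S_g$ is integrable and $\partial^jh=O(|x|^{-j-\tau})$ for $j=0,1,2$ and some $\tau>\frac{n-2}2$. Its ADM mass \cite{ADM} is
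\[
\m=b_n\lim_{r\to\infty}\int_{|x|=r}\U(1)(\hat\nu)\,d\hat\sigma .
\]
\end{definition}

\begin{definition}[\cite{SWW,MTX}]\label{d-round}
In an AF manifold, let $\{\Sr\}_{\rho>\rho_0}$ be embedded topological spheres homologous to a large coordinate sphere. They are \emph{nearly round} if, with $C$ independent of $\rho$,
\begin{gather*}
C^{-1}\rho\le|x|\le C\rho,\qquad |\mathring A|+\rho|\nabla\mathring A|\le C\rho^{-1-\tau}\qquad\text{on }\Sr,\\
|\Sr|\le C\rho^{n-1},\qquad \Diam(\Sr)\le C\rho .
\end{gather*}
\end{definition}

On $\HH^n$ we use polar coordinates $(\rho,\theta)$, so that $\hat g=d\rho^2+\sinh^2\!\rho\;g_{\Sph}$, and $\Sr$ denotes the sphere of radius $\rho$. Fix finitely many local orthonormal frames $\{f_\alpha\}$ covering $\Sph^{n-1}$, and set $\ve_0=\partial_\rho$, $\ve_\alpha=f_\alpha/\sinh\rho$ and $h_{ij}=h(\ve_i,\ve_j)$. The functions
\[
V^{(0)}=\cosh\rho,\qquad V^{(i)}=\theta^i\sinh\rho\quad(1\le i\le n)
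\]
satisfy $\hat\nabla^2V=V\hat g$. They are the coordinates of the hyperboloid $\HH^n\subset\R^{n,1}$. In the ball model, $\theta^i=x^i/|x|$. We also set $\theta^0=1$.

\begin{definition}[\cite{CH}]\label{d-AH}
Let $\lambda=-1$. We call $(M,g)$ \emph{asymptotically hyperbolic} (AH) if $e^\rho(\mathcal S_g+n(n-1))$ is integrable and $h_{ij}$, $\ve_kh_{ij}$, $\ve_k\ve_lh_{ij}$ are $O(e^{-\tau\rho})$ for some $\tau>\frac n2$. Its mass is
\[
\mathbf M(V^{(i)})=b_n\lim_{\rho\to\infty}\int_{\Sr}\U(V^{(i)})(\hat\nu)\,d\hat\sigma,\qquad 0\le i\le n .
\]
\end{definition}

We shall prove the following two theorems.

\begin{thm}\label{t-AF}
If $\{\Sr\}$ is a nearly round family in an AF manifold, then
\begin{equation}\label{e-AF-H}
\m=\lim_{\rho\to\infty}\frac{c_n}2R\int_{\Sr}Q\,d\sigma .
\end{equation}
Suppose that $\Sr$ embeds isometrically in $\R^n$ for large $\rho$, as it does when $n=3$. Then also
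\begin{align}
\m&=\lim_{\rho\to\infty}2b_n\int_{\Sr}(H_0-H)\,d\sigma,\label{e-AF-BY}\\
\m&=\lim_{\rho\to\infty}c_nR\int_{\Sr}\sum_{\alpha<\beta}\big(\ko_\alpha\ko_\beta-\kappa_\alpha\kappa_\beta\big)\,d\sigma.\label{e-AF-2}
\end{align}
\end{thm}

\begin{thm}\label{t-AH}
Let $(M^n,g)$ be an AH manifold.
\begin{enumerate}
\item[(I)] For $0\le i\le n$,
\[
\mathbf M(V^{(i)})=\lim_{\rho\to\infty}\frac{c_n}2R\int_{\Sr}\theta^iQ\,d\sigma .
\]
\item[(II)] Suppose that $\Sr$ embeds isometrically in $\HH^n$ for large $\rho$, as it does when $n=3$. If $n=3$, suppose also that $\tau>2$ and that, for indices in $\{1,2\}$,
\begin{equation}\label{e-extra}
\ve_p\ve_k\ve_lh_{ij}=O(e^{-(\tau+1)\rho}),\quad
\ve_q\ve_p\ve_k\ve_lh_{ij}=O(e^{-(\tau+2)\rho}).
\end{equation}
\begin{enumerate}
\item[(a)] For $0\le i\le n$,
\[
\mathbf M(V^{(i)})=\lim_{\rho\to\infty}2b_n\int_{\Sr}(H_0-H)V^{(i)}\,d\sigma .
\]
\item[(b)] If $\tau>\frac{n+2}2$, the embeddings $\x:\Sr\to\HH^n\subset\R^{n,1}$ can be chosen so that
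\[
\big(\mathbf M(V^{(0)}),\dots,\mathbf M(V^{(n)})\big)=\lim_{\rho\to\infty}2b_n\int_{\Sr}(H_0-H)\,\x\,d\sigma .
\]
\end{enumerate}
\end{enumerate}
\end{thm}

Some comments on earlier work and on the proof follow.

\begin{remark}
Theorem \ref{t-AF} is \cite[Theorem 1.2]{MTX}, and Theorem \ref{t-AH} contains \cite[Theorems 1.3 and 3.1]{MTX}. That paper assumes $\tau>n-1$ in (I) for $i\ge1$ and in (II)(a). In (II)(b) it assumes $\tau>n-1$ if $n\ge4$ and $\tau>\frac52$ if $n=3$. Each of these conditions implies the one stated above, and \eqref{e-extra} is assumed there as well.
\end{remark}

\begin{remark}
For $n=3$, the Brown--York limit is due to Fan, Shi and Tam \cite{FST} for coordinate spheres, and \eqref{e-AF-H}, \eqref{e-AF-BY} are due to Shi, Wang and Wu \cite{SWW}. Part (II)(b) for conformally compact $3$-manifolds is due to Kwong and Tam \cite{KT}. Chen, Wang and Yau \cite{CWY} later gave a short comparison of the Brown--York and Einstein tensor integrals on coordinate spheres in dimension three, which takes an estimate of $\det(A_0-A)$ as input. For other approaches to parts of these results, see \cite{HMT} ($n=3$) and \cite{You} ($n=4$). Jang and Miao \cite{JM} give related mass formulae on large spheres that do not involve an embedding.
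\end{remark}

\begin{remark}
The plan of combining the Einstein tensor with the Gauss equation is that of \cite{MTX}. There one starts from a formula for the mass in terms of a fixed conformal Killing field \cite{AH,Chrusciel,Huang,MT,Herzlich}. Here the field is chosen anew for each hypersurface, so that it is normal to it: exactly in the AH case, and to leading order in the AF case. No tangential term then needs a separate argument, one estimate serves both geometries, and the restriction $\tau>n-1$ disappears.

The other simplifications concern the embedding. For $n\ge4$, its principal curvatures are read off from a one-line identity. For $n=3$ in the AF case we estimate only $\int H_0$, by an elementary argument. This replaces the pointwise estimate quoted in \cite{MTX} from \cite{SWW}, which rests on uniformization, Schauder theory and Nirenberg's perturbation argument. In the AH case, a Weyl type estimate and Blaschke's rolling theorem are replaced by the direct arguments of Lemmas \ref{l-hilbert} and \ref{l-position}.
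\end{remark}

Apart from textbook geometry and the existence of the limits defining the mass, we quote only the solution of the Weyl problem: a smooth metric on $\Sph^2$ with Gauss curvature $K>\lambda$ has a smooth isometric embedding in the $3$-dimensional model space \cite{Nirenberg,Pogorelov}. Section \ref{s-common} contains the common estimate. Theorems \ref{t-AF} and \ref{t-AH} are proved in Sections \ref{s-AF} and \ref{s-AH}.

\section{Mass integrals on almost umbilic hypersurfaces}\label{s-common}

Throughout, $\rho$ is large and the constants in $O(\cdot)$ do not depend on $\rho$. After multiplying by a cut-off function, we regard $h$ as a smooth tensor on the whole model space. Let
\[
G(g)=\Ric(g)-\tfrac12\big[\mathcal S_g-\lambda(n-1)(n-2)\big]g,\qquad
L=\frac d{dt}\Big|_{t=0}G(\hat g+th).
\]
The first lemma is the linearized form of Herzlich's argument \cite{Herzlich}; see also \cite{Michel}.

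\begin{lma}\label{l-flux}
Suppose $\hat\nabla^2V=-\lambda V\hat g$ and $\mathcal L_X\hat g=2V\hat g$ on the model space. Then for every bounded smooth domain $D$,
\[
b_n\int_{\partial D}\U(V)(\hat\nu)\,d\hat\sigma=-c_n\int_{\partial D}L(X,\hat\nu)\,d\hat\sigma .
\]
\end{lma}

\begin{proof}
The linearized scalar curvature is
\[
\mathcal S'=\dv\dv h-\hat\Delta\tr h-\lambda(n-1)\tr h,
\]
and the equation for $V$ gives $\dv\U(V)=V\mathcal S'$. For every metric, $G$ is divergence free and has trace $-\frac{n-2}2[\mathcal S-\lambda n(n-1)]$. Since $G(\hat g)=0$, differentiating these identities gives $\dv L=0$ and $\tr L=-\frac{n-2}2\mathcal S'$. Hence
\[
\dv\big(L(X,\cdot)\big)=V\tr L=-\tfrac{n-2}2\dv\U(V).
\]
Integrate over $D$.
\end{proof}

Consider now connected hypersurfaces $\Sr$ which bound compact domains in the model space. If $f$ is a local defining function, then $A=\nabla^2f/|df|_g$ on $T\Sr$, and likewise for $\hat A$. Therefore
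\begin{equation}\label{e-compare}
\hat A=(1+O(|h|))A+O(|\hat\nabla h|).
\end{equation}
For the rest of this section, assume there are positive numbers $k=k(\rho)$ and $\eta=\eta(\rho)\to0$ such that $k^2\ge|\lambda|$ and, on $\Sr$,
\begin{equation}\label{e-umb}
A=k(\gamma+O(\eta)),\qquad |\hat\nabla^jh|=O(k^j\eta)\quad(j=0,1,2).
\end{equation}
The sectional curvatures of $g$ along $\Sr$ are then $\lambda+O(k^2\eta)$. By the Gauss equation, those of $\gamma$ satisfy
\begin{equation}\label{e-sec}
\sec_\gamma=\lambda+k^2(1+O(\eta)).
\end{equation}

\begin{lma}\label{l-main}
Let $V$ and $X=X_\rho$ be as in Lemma \ref{l-flux}, and suppose
\begin{equation}\label{e-X}
X=\frac Vk(\hat\nu+O(\eta))\ \text{ on }\Sr,\qquad k\eta^2\int_{\Sr}|V|\,d\sigma\to0 .
\end{equation}
Then
\begin{equation}\label{e-hawking}
b_n\int_{\Sr}\U(V)(\hat\nu)\,d\hat\sigma=\frac{c_n}{2k}\int_{\Sr}VQ\,d\sigma+o(1).
\end{equation}
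If moreover $\Sr$ is isometrically embedded in the model space with
\begin{equation}\label{e-A0}
A_0=k(\gamma+O(\eta)),
\end{equation}
then
\begin{equation}\label{e-BY}
b_n\int_{\Sr}\U(V)(\hat\nu)\,d\hat\sigma=2b_n\int_{\Sr}V(H_0-H)\,d\sigma+o(1).
\end{equation}
\end{lma}

\begin{proof}
By \eqref{e-umb}, we have $L=O(k^2\eta)$ and $G(g)=L+O(k^2\eta^2)$, while $\nu=\hat\nu+O(\eta)$ and $d\sigma=(1+O(\eta))d\hat\sigma$. The Gauss equation in $(M,g)$ reads $-2G(g)(\nu,\nu)=Q+|\mathring A|^2$, and $|\mathring A|^2=O(k^2\eta^2)$. Thus
\[
-2L(X,\hat\nu)\,d\hat\sigma=\frac Vk\big(Q+O(k^2\eta^2)\big)\,d\sigma,
\]
and \eqref{e-hawking} follows from Lemma \ref{l-flux}. The Gauss equation in the model space, together with \eqref{e-A0}, gives
\[
Q=\frac{n-2}{n-1}(H_0^2-H^2)-|\mathring A_0|^2=2(n-2)k(H_0-H)+O(k^2\eta^2).
\]
Substituting this in \eqref{e-hawking} proves \eqref{e-BY}.
\end{proof}

\begin{lma}\label{l-high}
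If $n\ge4$, every isometric embedding of $\Sr$ in the model space satisfies \eqref{e-A0}.
\end{lma}

\begin{proof}
By \eqref{e-sec} and the Gauss equation, $\ko_\alpha\ko_\beta=k^2(1+O(\eta))$ for $\alpha\ne\beta$. So the principal curvatures never vanish and have a common sign. The sign is positive, as one sees at a point farthest from the origin. For distinct indices $\alpha,\beta,\mu$,
\[
(\ko_\alpha)^2=\frac{(\ko_\alpha\ko_\beta)(\ko_\alpha\ko_\mu)}{\ko_\beta\ko_\mu}=k^2(1+O(\eta)).\qedhere
\]
\end{proof}

This way of solving the Gauss equation is classical; compare \cite{LW,You}.

\section{The limits in AF manifolds}\label{s-AF}

In this section $\{\Sr\}$ is nearly round and $\eta=\rho^{-\tau}$. The first lemma condenses arguments from \cite{SWW,MTX}.

\begin{lma}\label{l-round}
There are $k=k(\rho)$, comparable to $\rho^{-1}$, and $a=a(\rho)\in\R^n$ such that \eqref{e-umb} holds and
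\[
x-a=k^{-1}(\hat\nu+O(\eta))\ \text{ on }\Sr,\qquad kR=1+O(\eta).
\]
\end{lma}

\begin{proof}
The traced Codazzi equation gives
\[
\tfrac{n-2}{n-1}\,dH=\dv_\gamma\mathring A-\Ric(\nu,\cdot)=O(\eta\rho^{-2}).
\]
As $\Diam(\Sr)=O(\rho)$, there is a constant $k$ with $A=k\gamma+O(\eta/\rho)$. By \eqref{e-compare},
\[
\hat A=k\hat\gamma+O(|k|\eta+\eta/\rho).
\]
Where $|x|$ is largest on $\Sr$, we have $\hat A\ge\hat\gamma/|x|$. Where it is smallest, $\hat A\le\hat\gamma/|x|$, because $\Sr$ encloses the origin. Hence $k$ is positive and comparable to $\rho^{-1}$. This gives \eqref{e-umb} and $\hat A=k(\hat\gamma+O(\eta))$.

Consequently $d(x-k^{-1}\hat\nu)=O(\eta)$, and the diameter bound yields $a$. Also, the Gauss map $\hat\nu:\Sr\to\Sph^{n-1}$ is a covering, hence a diffeomorphism. So
\[
\omega_{n-1}=\int_{\Sr}\det\hat A\,d\hat\sigma=(1+O(\eta))k^{n-1}|\Sr|.\qedhere
\]
\end{proof}

The next lemma takes the place of \eqref{e-A0} when $n=3$. Minkowski's formula is also used in \cite{FST,SWW}, there together with pointwise estimates of the embedding. Expanding the support function in spherical harmonics is a standard device for stability questions in convexity \cite{Groemer}.

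\begin{lma}\label{l-mink}
Let $\Sigma\subset\R^3$ be a closed connected surface of area $4\pi R^2$, with mean curvature $H_0$ and Gauss curvature $K$. If $|R^2K-1|\le\epsilon\le\frac12$, then
\[
\int_\Sigma H_0\,d\sigma=8\pi R\,(1+O(\epsilon^2)),
\]
with an absolute implied constant.
\end{lma}

\begin{proof}
Scale so that $R=1$. The surface is convex, so we may parametrize it by its unit normal $\theta\in\Sph^2$. Write $[\,\cdot\,]$ for the average over $\Sph^2$. Let $u=x\cdot\theta$ be the support function, so that $x=u\theta+\nabla u$. Place the origin at the interior point $[x]$. Then $u>0$ and $3[u\theta]=[x]=0$. Hence $v=u-[u]$ is orthogonal to the spherical harmonics of degree at most one, and $[|\nabla v|^2]\ge6[v^2]$.

The arithmetic and geometric means of the principal radii are
\[
p=u+\tfrac12\Delta u,\qquad s=K^{-1/2}=1+O(\epsilon).
\]
In these terms $d\sigma=s^2d\theta$ and $H_0\,d\sigma=2p\,d\theta$. Thus $\int H_0\,d\sigma=8\pi[u]$ and $[s^2]=1$, and the latter gives
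\[
[s]=1-\tfrac12[(s-1)^2]=1+O(\epsilon^2).
\]
Minkowski's formula $\int H_0u\,d\sigma=2|\Sigma|$ says that $[up]=1$. We use it twice, the second time with $p\ge s$:
\begin{align*}
1&=[u]^2+[v^2]-\tfrac12[|\nabla v|^2]\le[u]^2-2[v^2],\\
1&\ge[us]=[u][s]+[v(s-1)].
\end{align*}
Put $t=[u]-1$. The first line gives $t\ge0$, and $[us]\le1$ gives $t\le1$. The first line now yields $[v^2]\le\frac32t$, so the second yields $t\le C\epsilon^2+C\epsilon\sqrt t$. Therefore $t=O(\epsilon^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-AF}]
The function $\dv\U(1)=\mathcal S_g+O(|x|^{-2-2\tau})$ is integrable near infinity, and $\Sr$ encloses the ball of radius $\rho/C$. By the divergence theorem,
\[
b_n\int_{\Sr}\U(1)(\hat\nu)\,d\hat\sigma\to\m .
\]
Take $V=1$ and $X=x-a$. Condition \eqref{e-X} holds by Lemma \ref{l-round}, since $k\eta^2|\Sr|=O(\rho^{n-2-2\tau})\to0$. As $kR\to1$, \eqref{e-hawking} proves \eqref{e-AF-H}.

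By the Gauss equation in $\R^n$, the integrand of \eqref{e-AF-2} is $\frac12(Q+|\mathring A|^2)$. Since $R\int|\mathring A|^2d\sigma=O(\rho^{n-2-2\tau})$, \eqref{e-AF-2} follows from \eqref{e-AF-H}.

For $n\ge4$, \eqref{e-AF-BY} follows from Lemma \ref{l-high} and \eqref{e-BY}. Let $n=3$. By \eqref{e-sec}, $R^2K=1+O(\eta)$, so the embedding exists and Lemma \ref{l-mink} applies. Moreover,
\[
H=\frac1R+\frac R4H^2-\frac R4\Big(H-\frac2R\Big)^2=\frac1R+\frac R4H^2+O(\eta^2/R).
\]
Together with the Gauss--Bonnet theorem, these give
\[
\int_{\Sr}(H_0-H)\,d\sigma=4\pi R-\frac R4\int_{\Sr}H^2d\sigma+O(R\eta^2)=\frac R2\int_{\Sr}Q\,d\sigma+o(1).
\]
Since $2b_3=c_3$, \eqref{e-AF-BY} follows from \eqref{e-AF-H}.
\end{proof}

\section{The limits in AH manifolds}\label{s-AH}

In this section
\[
r=\sinh\rho,\qquad k=\coth\rho,\qquad\eta=r^{-\tau},\qquad\delta=r^2\eta .
\]
The connection coefficients of the frame $\{\ve_i\}$ are bounded together with their derivatives, so $|\hat\nabla^jh|=O(\eta)$ for $j\le2$. Since $\hat A=k\hat\gamma$, \eqref{e-compare} shows that \eqref{e-umb} holds. Identifying $\Sr$ with $\Sph^{n-1}$ by $\theta$, we also have
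\begin{equation}\label{e-metric}
\gamma=(1+O(\eta))\,r^2g_{\Sph},\qquad R=(1+O(\eta))\,r .
\end{equation}
If $n=3$, then $K\to0$ by \eqref{e-sec}, so $\Sr$ embeds isometrically in $\HH^3$.

The following lemma is a quantitative form of Hilbert's proof of Liebmann's theorem \cite{Hilbert}.

\begin{lma}\label{l-hilbert}
If $n=3$, $\tau>2$ and \eqref{e-extra} holds, then every isometric embedding of $\Sr$ in $\HH^3$ satisfies \eqref{e-A0}.
\end{lma}

\begin{proof}
As $f_\alpha=r\ve_\alpha$, Definition \ref{d-AH} and \eqref{e-extra} show that $r^{-2}\gamma-g_{\Sph}=O(\delta)$ in $C^4(\Sph^2)$, and $\delta\to0$. Hence $r^2K-1=O(\delta)$ in $C^2(\Sph^2)$. In terms of $\gamma$, this gives
\[
K>0,\qquad \det A_0=1+K=k^2+O(\eta),\qquad |\nabla^2K|/K=O(\eta).
\]
In particular, $A_0$ is positive definite.

Write $B=A_0$. Choose a point $q$ and a unit vector $e_1$ at $q$ which maximize $B(e,e)$ over all unit tangent vectors of $\Sr$. Complete $e_1$ to a principal frame, with principal curvatures $\mu_1\ge\mu_2$. Maximality gives $B_{11;\alpha}=0$ and $B_{11;\alpha\alpha}\le0$ at $q$. The Codazzi equation and the Ricci identity give, at $q$,
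\[
B_{12;1}=B_{11;2}=0,\qquad B_{22;11}=B_{11;22}-K(\mu_1-\mu_2).
\]
Differentiating $B_{11}B_{22}-B_{12}^2=1+K$ twice in the direction $e_1$, we find
\[
K_{;11}=\mu_2B_{11;11}+\mu_1B_{22;11}\le-K\mu_1(\mu_1-\mu_2).
\]
Thus $\mu_1^2\le\mu_1\mu_2+|\nabla^2K|/K=k^2+O(\eta)$. So both principal curvatures are at most $k+O(\eta)$ everywhere. Their product is $k^2+O(\eta)$, hence both equal $k+O(\eta)$.
\end{proof}

Next we normalize the embedding. The last step of the proof follows \cite{KT,MTX}.

\begin{lma}\label{l-position}
Let $\tau>2$, and let $\x:\Sr\to\HH^n\subset\R^{n,1}$ be isometric embeddings satisfying \eqref{e-A0}. After composing each with an isometry of $\HH^n$,
\[
\x=(V^{(0)},\dots,V^{(n)})+O(r\delta).
\]
\end{lma}

\begin{proof}
Let $N$ be the outward unit normal of $\x$, and move inward by the distance $\rho$:
\[
Z=\cosh\rho\;\x-\sinh\rho\;N\in\HH^n .
\]
Viewing $A_0$ as an endomorphism, we have $dZ=r\,d\x\circ(k-A_0)$, which has norm $O(r\eta)$. Since $\Diam(\Sr)=O(r)$, the image of $Z$ has hyperbolic diameter $O(\delta)$. After an isometry, therefore, $Z=(1,0,\dots,0)+O(\delta)$.

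Write $\x=(t,y)$ with $y\in\R^n$ and $t^2=1+|y|^2$. The identities $\langle\x,Z\rangle=-\cosh\rho$ and $\langle d\x,Z\rangle=0$ give
\[
t=(1+O(\delta))\cosh\rho,\qquad|y|=(1+O(\delta))\,r,\qquad dt=O(\delta)|dy|,
\]
and so $d|y|=t\,dt/|y|=O(\delta)|dy|$. Since $\gamma=|dy|^2-dt^2$, it follows from \eqref{e-metric} that the map $\varphi=y/|y|:\Sph^{n-1}\to\Sph^{n-1}$ satisfies
\[
\varphi^*g_{\Sph}=(1+O(\delta))g_{\Sph}.
\]
Thus $\varphi$ is a covering, hence a diffeomorphism, and it changes distances by $O(\delta)$. It follows that
\[
\varphi(\theta)\cdot\varphi(\theta')=\theta\cdot\theta'+O(\delta)\qquad\text{for all }\theta,\theta'.
\]
In particular, the images of the standard basis vectors $e_i$ are orthonormal up to $O(\delta)$. After an orthogonal transformation of $y$, we may assume that $\varphi(e_i)=e_i+O(\delta)$. Taking $\theta'=e_i$ gives $\varphi(\theta)=\theta+O(\delta)$, so $y=r\theta+O(r\delta)$.
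\end{proof}

\begin{proof}[Proof of Theorem \ref{t-AH}]
Let $V=V^{(i)}$ and $W=V^{(0)}$, and let $c=\cosh\rho$ be the constant value of $W$ on the given sphere $\Sr$. On $\HH^n$, define
\[
X=\hat\nabla V+c^{-1}\big(V\hat\nabla W-W\hat\nabla V\big).
\]
The field in parentheses is a Killing field, because $\hat\nabla^2V=V\hat g$ and $\hat\nabla^2W=W\hat g$. Hence $\mathcal L_X\hat g=2V\hat g$. On $\Sr$ the terms in $\hat\nabla V$ cancel, leaving
\[
X=c^{-1}V\hat\nabla W=\frac Vk\,\hat\nu .
\]
Also $k\eta^2\int_{\Sr}|V|\,d\sigma=O(r^{n-2\tau})\to0$. So Lemma \ref{l-main} applies.

By \eqref{e-metric}, $V^{(i)}/k$ equals $R\theta^i$ times a factor which is constant on $\Sr$ and tends to $1$. Thus \eqref{e-hawking} proves (I).

Under the hypotheses of (II), \eqref{e-A0} holds by Lemma \ref{l-high} or Lemma \ref{l-hilbert}. So \eqref{e-BY} proves (II)(a).

Finally, let $\tau>\frac{n+2}2$ and normalize $\x$ by Lemma \ref{l-position}; this does not change $H_0$. Since $H_0-H=O(\eta)$,
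\[
\int_{\Sr}(H_0-H)(\x^i-V^{(i)})\,d\sigma=O(r^{n-1}\cdot\eta\cdot r\delta)=O(r^{n+2-2\tau})\to0 .
\]
Hence (II)(b) follows from (II)(a).
\end{proof}

\end{document}
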